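\documentclass[11pt,letterpaper]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cO{\mathcal{O}}
\newcommand\cG{\mathcal{G}}
\newcommand\scE{\mathscr{E}}
\newcommand\scF{\mathscr{F}}
\newcommand\scK{\mathscr{K}}
\newcommand\scP{\mathscr{P}}
\newcommand\scU{\mathscr{U}}
\newcommand\scX{\mathscr{X}}
\newcommand\loc{\mathrm{ll}}
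\DeclareMathOperator{\bdc}{D^b}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chara}{char}

\title[The length of derived isogenies]{The length of derived isogenies between abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A derived isogeny is a chain of twisted derived equivalences. Li, Lu and Tang proved that two abelian varieties of dimension $g\geq2$ over an algebraically closed field of characteristic zero are joined by such a chain exactly when they admit an isogeny of square degree. We show that three equivalences always suffice and that three is optimal for every $g$, and we decide when two are enough. In characteristic $p$ we determine the Newton polygons for which the length is bounded; there is no bound at all in any fixed dimension $g\geq4$. We also compute the exact length needed to join any supersingular abelian variety to the superspecial one. Its maximum is $\lceil\log_2g\rceil$.
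\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Derived Isogenies of Bounded Length}

Let $k$ be an algebraically closed field. Two abelian varieties $X$ and $Y$ over $k$ are \emph{twisted derived equivalent} if $\bdc(X,\alpha)\simeq\bdc(Y,\beta)$ for some $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$. This relation is not transitive. The equivalence relation it generates is \emph{derived isogeny}, studied for K3 surfaces by Huybrechts \cite{Huy19} and for abelian surfaces by Li and Zou \cite{LZ25}.

An isogeny is \emph{principal} if its degree is a square. From their twisted derived Torelli theorem, Li, Lu and Tang deduced that, for $\chara(k)=0$ and dimension $g\geq 2$, derived isogeny is the same relation as principal isogeny \cite[Theorem 1.6]{LLT25}. For $\chara(k)=p>2$ they showed that a principal isogeny of degree prime to $p$ gives a derived isogeny \cite[Theorem 1.7]{LLT25}. Their chains are built by induction on the dimension, and the number of links grows with $g$. We ask how many links are really needed.

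\begin{definition}
The \emph{derived distance} $d(X,Y)$ is the least $n\geq0$ for which there are abelian varieties $X=X_0,X_1,\dots,X_n\cong Y$ with $X_{i-1}$ and $X_i$ twisted derived equivalent for all $i$. If there is no such chain, $d(X,Y)=\infty$.
\end{definition}

\begin{theorem}\label{thm:three}
Let $X$ and $Y$ be abelian varieties of dimension $g\geq2$ over $k$.
\begin{enumerate}
\item If there is a principal isogeny $X\to Y$ whose degree is invertible in $k$, then $d(X,Y)\leq3$. In particular, when $\chara(k)=0$, derived isogenous abelian varieties are always at distance at most three.
\item Assume $\chara(k)=0$. Then $d(X,Y)\leq2$ if and only if there is an isogeny $X\to Y$ of degree $m^2$, with kernel $\bigoplus_{i=1}^{2g}\ZZ/a_i\ZZ$ and $a_1\mid a_2\mid\dots\mid a_{2g}$, such that
\[
a_2a_3\cdots a_{g+1}\ \big|\ m\ \big|\ a_ga_{g+1}\cdots a_{2g-1}\,.
\]
\item If $\End(X)=\ZZ$ and $Y$ is the quotient of $X$ by a cyclic group of order $\ell^2$, for a prime $\ell\neq\chara(k)$, then $d(X,Y)=3$.
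\end{enumerate}
\end{theorem}

Abelian varieties with $\End(X)=\ZZ$ exist over $\overline{\QQ}$ in every dimension \cite{Zar00}. So the bound is optimal for every $g\geq2$ and every $k$ of characteristic zero.

\begin{remark}
The closest earlier results are the following.
\begin{itemize}
\item \textbf{Distance one.} Over $\mathbb{C}$, Lane \cite[Theorem C]{La26} proved that $d(X,Y)\leq1$ if and only if some isogeny $\widehat X\to Y$ has kernel of the form $\bigoplus_i(\ZZ/m_i\ZZ)^2$. Sufficiency is also in \cite[\S7]{LLT25}. Together with Theorem \ref{thm:three}, this criterion determines $d$ completely in characteristic zero.
\item \textbf{Surfaces.} In \cite{Huy19,LZ25} the chains come from the Cartan--Dieudonn\'e theorem on the second cohomology, a method that is not available in higher dimension.
\end{itemize}
\end{remark}

\subsection{Positive Characteristic}

Let $\chara(k)=p>0$. We allow $p=2$ and Brauer classes of any order. Does Theorem \ref{thm:three}(1) extend to all derived isogenous pairs? The answer depends on the Newton polygon.

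For a symmetric Newton polygon $\nu$ of dimension $g$, let $\Delta(\nu)$ be the supremum of the \emph{finite} distances $d(X,Y)$, where $X$ has Newton polygon $\nu$ and $k$ runs over the algebraically closed fields of characteristic $p$. Let $s$ be $g$ minus the $p$-rank, so that $\nu$ has $2s$ slopes in the open interval $(0,1)$. We call these the \emph{inner slopes}.

\begin{theorem}\label{thm:newton}
Let $\nu$ be a symmetric Newton polygon of dimension $g\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s\leq1$, or if $s\geq3$ and the inner slopes are $1/s$ and $(s-1)/s$, then $\Delta(\nu)=3$.
\item If $s\geq2$ and all inner slopes equal $1/2$, then
$\lceil\log_2s\rceil\leq\Delta(\nu)\leq2\lceil\log_2s\rceil+3$.
\item In all other cases $\Delta(\nu)=\infty$.
\end{enumerate}
\end{theorem}

Case (iii) occurs for every $g\geq4$ and for no smaller $g$. The next two theorems refine cases (ii) and (iii).

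Fix a supersingular elliptic curve $E$. Answering a question in \cite[Remark 1.9]{LLT25}, Jiang, Li and Lu \cite{JLL26} showed that every supersingular abelian variety $X$ of dimension $g\geq2$ is derived isogenous to $E^g$. Their chain has $g-1$ links. Define the \emph{depth} $\delta(X)$ to be the least $\delta\geq0$ such that there is an isogeny from a superspecial abelian variety to $X$ whose kernel is killed by the $\delta$-th iterate of Frobenius.

\begin{theorem}\label{thm:ss}
For every supersingular abelian variety $X$ of dimension $g\geq2$,
\[
d(X,E^g)=\bigl\lceil\log_2(\delta(X)+1)\bigr\rceil\,.
\]
This is at most $\lceil\log_2g\rceil$, with equality when $X$ has $a$-number one.
\end{theorem}

For a quasi-isogeny $f$ and a slope $\mu$, let $h_\mu(f)$ be the height of the restriction of $f$ to the largest $p$-divisible subgroups that are isoclinic of slope $\mu$. Call $f$ \emph{admissible} if $\deg f$ is the square of a rational number and $h_0(f)=h_1(f)$. Put
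\[
\iota(f)=\sum_{0<\mu<1/2}\bigl|h_\mu(f)-h_{1-\mu}(f)\bigr|\,,
\]
and let $\iota(X,Y)\in\ZZ_{\geq0}\cup\{\infty\}$ be the infimum of $\iota(f)$ over the admissible $f\colon X\to Y$.

\begin{theorem}\label{thm:coarse}
There is a constant $C>0$, depending only on $g$, with the following properties.
\begin{enumerate}
\item If the Newton polygon of $X$ is in case \textup{(iii)}, then for every $Y$,
\[
C^{-1}\iota(X,Y)-2\ \leq\ d(X,Y)\ \leq\ C\iota(X,Y)+C\,.
\]
\item If $k=\overline{\FF}_p$, any two derived isogenous abelian varieties of dimension $g\geq2$ are at distance at most $C$.
\end{enumerate}
\end{theorem}

We do not determine the exact value of $\Delta(\nu)$ in case (ii), and we make no attempt to optimize $C$.

\subsection{Idea of the Proof}

\subsubsection*{1. Zigzags}
Lane's criterion holds in every characteristic, once the kernel is required to carry a non-degenerate theta group. A chain of equivalences thus becomes a zigzag of such isogenies, and the length of a zigzag can be minimized one prime at a time (\S\ref{sec:theta}).

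\subsubsection*{2. Primes different from the characteristic}
Here one has to factor an $\ell$-adic matrix into matrices whose elementary divisors come in pairs. Three diagonal factors are enough. Products of two factors are cut out by two of Horn's inequalities (\S\ref{sec:ell}).

\subsubsection*{3. The prime $p$}
One twisted derived equivalence can at most double $\delta+1$, and it changes $h_\mu-h_{1-\mu}$ by a bounded amount. This gives the lower bounds. The upper bounds come from halving a filtration (\S\ref{sec:ss}) and from moves between neighbouring Dieudonn\'e lattices (\S\ref{sec:newton}).

\subsection{Conventions}
\begin{itemize}
\item Equivalences are exact and $k$-linear, hence of Fourier--Mukai type \cite[Theorem 1.1]{CS07}. Functors are derived, and $\scP$ denotes a Poincar\'e bundle.
\item $H^D$ is the Cartier dual of a finite group scheme $H$, and $|H|$ is its order. $G^t$ is the Serre dual of a $p$-divisible group $G$. A superscript $\loc$ denotes the local-local part of a $p$-divisible group or of a quasi-isogeny.
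\item Dieudonn\'e modules are covariant, and $W=W(k)$. A \emph{lattice} in an isocrystal is a $W$-lattice stable under $F$ and $V$.
\end{itemize}

\section{Theta groups and twisted derived equivalences}\label{sec:theta}

In this section we express the derived distance in terms of isogenies, in arbitrary characteristic. The construction of equivalences follows the ideas of Mukai \cite{Muk78}, Brion \cite{Bri13} and Lane \cite{La26}. The converse adapts an argument of Orlov \cite{Orl02}.

\subsection{Heisenberg Isogenies}

A \emph{theta group} on a finite commutative group scheme $H$ is a central extension $1\to\Gm\to\cG\to H\to0$. The \emph{radical} is the kernel of the map $H\to H^D$ defined by the commutator pairing $e$, and $\cG$ is \emph{non-degenerate} if the radical is trivial. We use the following facts; see \cite[\S23]{Mum70} and \cite[Chapter V, \S2]{MB85}.
\begin{enumerate}[label=(T\arabic*)]
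\item $\cG$ splits over every subgroup scheme on which $e$ is trivial. In particular the radical $R$ lifts to a central subgroup, and $\cG/R$ is a non-degenerate theta group on $H/R$.
\item If $\cG$ is non-degenerate, then $|H|=r^2$ and $H$ has an isotropic subgroup of order $r$.
\item In that case $\cG$ has a weight one representation $U$ of dimension $r$, and matrix coefficients identify $\End(U)$ with the weight one functions on $\cG$. Hence $\End(U)$, with $H$ acting by conjugation, is the regular representation of $H$.
\end{enumerate}

\begin{definition}
A finite commutative group scheme is \emph{Heisenberg} if it carries a non-degenerate theta group. An isogeny of abelian varieties or of $\ell$-divisible groups is \emph{Heisenberg} if its kernel is.
\end{definition}

A Heisenberg group scheme is self-dual and has square order. Kernels of polarizations, groups of the form $K\times K^D$, and products of Heisenberg groups are Heisenberg. So are the primary parts and the local-local part of a Heisenberg group. A group of order invertible in $k$ is Heisenberg if and only if it has the form $K\times K$; these are the spectrally paired groups of \cite{LLT25}.

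If $\pi\colon Z\to Y$ is an isogeny and $\cG$ is a theta group on $\ker\pi$, then $[Z/\cG]$ is a $\Gm$-gerbe over $Y$. Its twisted sheaves are the $\cG$-equivariant sheaves of weight one on $Z$. For classes of order invertible in $k$, the next lemma goes back to Berkovich \cite{Ber72}.

\begin{lemma}\label{lem:gerbe}
Every $\alpha\in\Br(X)$ is the class of $[Z/\cG]$ for an isogeny $Z\to X$ and a non-degenerate theta group $\cG$ on its kernel.
\end{lemma}

\begin{proof}
Let $n$ be the order of $\alpha$. Then $[n]^*\alpha=0$. Indeed, $[n]^*$ acts by $n^2$ on $\mathrm H^2(X,\mu_m)$ for $m$ invertible in $k$; and in characteristic $p$ the map $[p]$ factors through Frobenius, which acts on the Brauer group by $p$.

So $[n]$ lifts to a map $\sigma\colon X\to\scX$, where $\scX$ is a gerbe of class $\alpha$. For $x\in X[n](S)$, the lifts $\sigma\circ t_x$ and $\sigma$ differ by a line bundle on $X_S$. This defines a crossed homomorphism $c\colon X[n]\to\Pic_X$. As $\NS(X)$ is torsion-free, $c$ is a homomorphism to $\widehat X$. Replacing $\sigma$ by $\sigma\circ[n]$ replaces $c$ by the map $x\mapsto n\,c(nx)=0$ on $X[n^2]$.

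The pairs consisting of $x\in X[n^2]$ and an isomorphism $\sigma\circ t_x\cong\sigma$ now form a theta group $\cG'$. The map $\sigma$ induces a morphism of $\Gm$-gerbes $[X/\cG']\to\scX$, which is necessarily an isomorphism. If $R$ is the radical of $\cG'$, take $Z=X/R$ and $\cG=\cG'/R$.
\end{proof}

\subsection{Distance One}

\begin{proposition}\label{prop:construct}
Let $\pi\colon Z\to Y$ be an isogeny, $\cG$ a non-degenerate theta group on $H=\ker\pi$, and $\beta$ the class of $[Z/\cG]$. For some $\gamma\in\Br(\widehat Z)$ there is an equivalence $\bdc(\widehat Z,\gamma)\simeq\bdc(Y,\beta)$ such that both it and its inverse have a shifted twisted vector bundle as kernel.
\end{proposition}

\begin{proof}
Let $\scU$ be the $\beta$-twisted bundle given by $U\otimes\cO_Z$. By (T3), $\mathcal End(\scU)\cong\pi_*\cO_Z$. Hence $\scU$ is simple, and by \cite{Muk81},
\begin{equation}\label{eq:FM-End}
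\pr_{\widehat Y*}\bigl(\mathcal End(\scU)\otimes\scP\bigr)\cong\widehat\pi^*k(0)[-g]=\cO_{\ker\widehat\pi}[-g]\,,\qquad g=\dim Y.
\end{equation}
A point $\eta\in(\ker\widehat\pi)(S)=H^D(S)$ is a character of the form $e(h,-)$. Locally on $S$, a lift of $h$ to $\cG$ gives an isomorphism $\scU_S\cong\scU_S\otimes\scP_\eta$. So the map $\eta\mapsto\scU\otimes\scP_\eta$, from $\widehat Y$ to the fppf sheaf of isomorphism classes of simple $\beta$-twisted bundles, factors through $\widehat Z$. The stack of such bundles is a $\Gm$-gerbe over this sheaf. We obtain a class $\gamma$ and a $\gamma^{-1}\boxtimes\beta$-twisted bundle $\scK$ on $\widehat Z\times Y$ whose pullback to $\widehat Y\times Y$ is $\scU\otimes\scP$, locally over $\widehat Y$.

Let $\Phi$ be the functor with kernel $\scK$. The functor $\Psi$ with kernel $\scK^\vee[g]$ is both left and right adjoint to $\Phi$. By \eqref{eq:FM-End} and flat base change, the kernel of $\Psi\Phi$ pulls back to a line bundle on $\widehat Y\times_{\widehat Z}\widehat Y\subset\widehat Y\times\widehat Y$. It is therefore a line bundle on the diagonal of $\widehat Z$. The unit $k(z)\to\Psi\Phi(k(z))\cong k(z)$ is nonzero because $\Phi(k(z))\neq0$, so it is an isomorphism. Skyscraper sheaves form a spanning class, and thus $\Phi$ is fully faithful. Since its two adjoints agree and $\bdc(Y,\beta)$ is indecomposable, it is an equivalence \cite[\S1.3]{Huy06}.
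\end{proof}

\begin{theorem}\label{thm:one}
We have $d(X,Y)\leq1$ if and only if there is a Heisenberg isogeny $\widehat X\to Y$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:construct}. Conversely, let $\Phi\colon\bdc(Y,\beta)\to\bdc(X,\alpha)$ be an equivalence. Comparing Serre functors gives $\dim X=\dim Y=g$. Put $\scE=\Phi(k(0))$.

\smallskip\noindent\textbf{Step 1.} We may assume that the cohomology sheaves of $\scE$ are locally free. Indeed, Lemma \ref{lem:gerbe} and Proposition \ref{prop:construct} give an equivalence $\Psi\colon\bdc(X,\alpha)\to\bdc(X',\alpha')$ such that $\Psi^{\pm1}$ have shifted vector bundles as kernels. By Serre vanishing and base change, such a functor sends $\scF\otimes L$ to a complex with locally free cohomology sheaves, for any given bounded complex $\scF$ and sufficiently ample $L$. So we replace $\Phi$ by $\Psi^{-1}\circ(-\otimes L)\circ\Psi\circ\Phi$, with $L$ sufficiently ample on $X'$.

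\smallskip\noindent\textbf{Step 2.} Consider the autoequivalences $T_\xi=\Phi^{-1}\circ(-\otimes\scP_\xi)\circ\Phi$ for $\xi\in\widehat X$. Their kernels form one complex on $\widehat X\times Y\times Y$. The set of $(\xi,y)$ for which $T_\xi(k(y))$ is a skyscraper sheaf of length one is open, and it contains $\{0\}\times Y$. So it contains $\Omega\times Y$ for a nonempty open $\Omega\subset\widehat X$. Since $\Omega+\Omega=\widehat X$, it is everything.

Hence the family $\Phi^{-1}(\scE\otimes\scP_\xi)$ is a sheaf, flat of length one over $\widehat X$. In other words it is a twisted line bundle on the graph of a morphism $f\colon\widehat X\to Y$. As $f(0)=0$, this is a homomorphism. Let $H=\ker f$. Since $\Phi$ remains invertible after base change, a point $\xi\in\widehat X(S)$ lies in $H$ if and only if $\scE_S\otimes\scP_\xi\cong\scE_S$ locally on $S$. Taking the determinant of a nonzero cohomology sheaf of $\scE$ shows that $H(k)$ is killed by its rank. So $f$ is an isogeny.

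Computing relative Hom complexes over $\widehat X$ on the side of $Y$, and using the flatness of $f$, we get
\[
\pr_{\widehat X*}\bigl(\mathcal End(\scE)\otimes\scP\bigr)\cong f^*k(0)[-g]=\cO_H[-g]\,.
\]
By Fourier inversion, the complex $\mathcal End(\scE)$ is a vector bundle of rank $|H|$ in degree zero. Therefore $\scE$ is, up to shift, a simple twisted bundle of rank $r$, with $r^2=|H|$.

\smallskip\noindent\textbf{Step 3.} The pairs $(\xi,\ \scE_S\otimes\scP_\xi\xrightarrow{\sim}\scE_S)$ form a theta group on $H$. Let $R$ be its radical. By (T1) and (T2), the theta group splits over a subgroup $K\supset R$ with $|K|^2=|H|\,|R|$. Let $\rho\colon X''\to X$ be the isogeny dual to $\widehat X\to\widehat X/K$. A splitting over $K$ is the same as an action on $\scE$ of the $\cO_X$-algebra
\[
\bigl(\pr_{X*}(\scP^{-1}|_{X\times K})\bigr)^\vee\cong\rho_*\cO_{X''}\,,
\]
which for \'etale $K$ is just $\bigoplus_{\xi\in K}\scP_\xi$. So $\scE$ is a direct image under $\rho$, and $|K|=\deg\rho$ divides $r$. This forces $R=0$.
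\end{proof}

\subsection{Zigzags}

A \emph{zigzag of length $n$} from $Z_0$ to $Z_n$ is a diagram of $n$ Heisenberg isogenies
\[
Z_0\longrightarrow Z_1\longleftarrow Z_2\longrightarrow Z_3\longleftarrow\cdots\ Z_n
\]
of abelian varieties or of $\ell$-divisible groups. It composes to a quasi-isogeny $Z_0\to Z_n$. For a quasi-isogeny $u$, let $\|u\|\leq\infty$ be the least length of a zigzag composing to $u$. A zigzag can always be lengthened by identity maps.

\begin{corollary}\label{cor:zigzag}
\leavevmode
\begin{enumerate}
\item We have $d(X,Y)\leq n$ if and only if there is a zigzag of length $n$ from $\widehat X$ to $Y$ (for $n$ odd) or to $\widehat Y$ (for $n$ even).
\item For a quasi-isogeny $u$ of abelian varieties, $\|u\|=\max_\ell\|u_\ell\|$, where $\ell$ runs over all primes and $u_\ell$ is the induced quasi-isogeny of $\ell$-divisible groups.
\end{enumerate}
\end{corollary}

\begin{proof}
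For (1), match chains $(X_i)$ with zigzags by putting $Z_i=\widehat X_i$ for even $i$ and $Z_i=X_i$ for odd $i$. Then apply Theorem \ref{thm:one} to the pairs $(X_i,X_{i\pm1})$ with $i$ even.

For (2), the inequality $\geq$ is clear. Conversely, choose zigzags of a common length for all $u_\ell$, made of isomorphisms for almost all $\ell$. Their $i$-th terms are the $\ell$-divisible groups of an abelian variety $Z_i$ equipped with a quasi-isogeny from $Z_0$. The maps between consecutive $Z_i$ are Heisenberg isogenies, because this can be checked prime by prime.
\end{proof}

\section{Zigzags away from the characteristic}\label{sec:ell}

We now compute $\|u_\ell\|$ for a prime $\ell\neq\chara(k)$ and prove Theorem \ref{thm:three}. This sharpens the decomposition of principal isogenies in \cite[\S7.2]{LLT25}, which also uses diagonal matrices. Throughout, $g\geq2$.

\subsection{Products of Three Paired Matrices}

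The \emph{type} of $u\in\GL_{2g}(\QQ_\ell)$ is the vector $\lambda=(\lambda_1\geq\dots\geq\lambda_{2g})$ such that the $\ell^{\lambda_i}$ are the elementary divisors of $u$. Write $|\lambda|=\sum\lambda_i$. A vector is \emph{paired} if each value occurs in it an even number of times, and $u$ is \emph{paired} if its type is.

We regard a quasi-isogeny of $\ell$-divisible groups as a matrix acting on Tate modules. The Heisenberg isogenies are then the integral paired matrices. Being paired is preserved by inversion and by scalars, and we may multiply two adjacent arrows of a zigzag by the same power of $\ell$. So for $n\geq2$ we have $\|u\|\leq n$ if and only if $u$ is a product of $n$ paired matrices.

\begin{lemma}\label{lem:path}
Let $v\in\ZZ^{2m}$ satisfy $\sum(-1)^iv_i=0$. Then $v=v'-v''$ with $v',v''\in\ZZ_{\geq0}^{2m}$ such that $v'_{2i-1}=v'_{2i}$ and $v''_{2i}=v''_{2i+1}$ for all $i$, indices being taken modulo $2m$.
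\end{lemma}

\begin{proof}
The hypothesis allows us to write $v=\sum_{i=1}^{2m-1}x_i(\epsilon_i+\epsilon_{i+1})$, with $x_i\in\ZZ$ and $\epsilon_i$ the standard basis. Let $v'$ be the sum of the terms with $i$ odd, and $-v''$ the sum of those with $i$ even. Then add the same large constant vector to both.
\end{proof}

\begin{proposition}\label{prop:three}
If $u$ has type $\lambda$, then $\|u\|\leq3$ when $|\lambda|$ is even, and $\|u\|=\infty$ otherwise.
\end{proposition}

\begin{proof}
The determinant of a paired matrix has even valuation, which gives the second claim. If $|\lambda|$ is even, then $c=\frac12\sum(-1)^{i-1}\lambda_i$ is an integer, and Lemma \ref{lem:path} applies to $\lambda-c(\epsilon_1+\epsilon_3)$. Thus $\lambda=v'-v''+c(\epsilon_1+\epsilon_3)$ is a sum of three paired vectors. This factors the Smith normal form of $u$.
\end{proof}

\subsection{Products of Two Paired Matrices}

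We recall the solution of Horn's problem for elementary divisors; see \cite[Theorems 7, 11 and 12]{Ful00}. Three partitions $\kappa,\kappa',\lambda$ are the types of matrices $u,u',uu'$ if and only if the Littlewood--Richardson coefficient $c^\lambda_{\kappa\kappa'}$ is nonzero. For arbitrary types, the condition is that $|\lambda|=|\kappa|+|\kappa'|$ and
\begin{equation}\label{eq:Horn}
\sum_{i\in K}\lambda_i\leq\sum_{i\in I}\kappa_i+\sum_{i\in J}\kappa'_i
\end{equation}
for all index sets $I,J,K$ of the same size with $c^{\pi(K)}_{\pi(I)\pi(J)}\neq0$. Here $\pi(\{i_1<\dots<i_r\})=(i_r-r,\dots,i_1-1)$. In particular, the set of such triples is closed under addition.

\begin{proposition}\label{prop:two}
If $u$ has type $\lambda$, then $\|u\|\leq2$ if and only if $|\lambda|$ is even and
\begin{equation}\label{eq:two}
\lambda_g+\dots+\lambda_{2g-1}\ \leq\ \tfrac12|\lambda|\ \leq\ \lambda_2+\dots+\lambda_{g+1}\,.
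\end{equation}
\end{proposition}

The same inequalities occur in Smilga's description of the representations of $\mathfrak{sl}_g(\mathbb H)$ with a vector fixed by a minimal Levi subalgebra \cite{Smi20}.

\begin{proof}
Let $\mathcal S$ be the set of types of products of two paired matrices. It is closed under addition and under $\lambda\mapsto\lambda^*=(-\lambda_{2g},\dots,-\lambda_1)$. This involution exchanges the two inequalities in \eqref{eq:two}.

For necessity, take $I=J=\{1,3,\dots,2g-1\}$ and $K=\{g,\dots,2g-1\}$. The staircase $\pi(I)=(g-1,\dots,1,0)$ is its own complement in the rectangle $\pi(K)=((g-1)^g)$, so the relevant coefficient is $1$. For paired $\kappa$ and $\kappa'$, the right side of \eqref{eq:Horn} is $\frac12|\lambda|$. This is the first inequality, and the second follows by applying $*$.

For sufficiency, call $\lambda$ \emph{split} if some $g$ of its entries have sum $\frac12|\lambda|$. Split types lie in $\mathcal S$, by Lemma \ref{lem:path} applied to a rearrangement. Put $\omega_j=(1^j,0^{2g-j})$ and $b_j=\min(j-2,\,2g-j)$. The following types lie in $\mathcal S$.
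\begin{enumerate}[label=(\alph*)]
\item $\pm\omega_{2g}$ and $\omega_1+\omega_{2g-1}$, which are split.
\item $\omega_j+t\omega_1$, for $2\leq j\leq2g-2$, $0\leq t\leq b_j$ and $t\equiv j\pmod2$. It is split: choose $(j+t)/2$ ones and $g-(j+t)/2$ zeros.
\item $\omega_i+\omega_j$, for odd $i,j$ with $3\leq i\leq j\leq2g-3$. If $i<j$ it is split: choose $(i+1)/2$ twos, $(j-i)/2-1$ ones and $(2g-j+1)/2$ zeros. If $i=j$, removing a paired block reduces us to $(2,2,2,0,0,0)$, or equivalently to $(3,3,3,1,1,1)$. Passing to conjugate partitions,
\[
c^{(3,3,3,1,1,1)}_{(2,2,1,1)(2,2,1,1)}=c^{(6,3,3)}_{(4,2)(4,2)}\neq0\,,
\]
as the filling of $(6,3,3)/(4,2)$ with rows $11$, $1$, $122$ shows.
\end{enumerate}

Now let $\lambda=\sum n_j\omega_j$, with $n_j\geq0$ for $j<2g$, have even sum and satisfy \eqref{eq:two}. The types in (a) have even sum and satisfy \eqref{eq:two} with equalities. Subtracting them, and applying $*$ if necessary, we may assume $n_{2g-1}=n_{2g}=0$. The second inequality in \eqref{eq:two} then reads
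\[
n_1\leq\sum_{j=2}^{2g-2}b_jn_j\,.
\]
Let $m$ be the number of summands $\omega_j$ with $j\geq3$ odd, counted with multiplicity. Then $m\equiv n_1\pmod2$. Also $b_j\geq0$ and $b_j\equiv j\pmod2$ for $2\leq j\leq 2g-2$. If $n_1\geq m$, we can therefore distribute the copies of $\omega_1$ among the other summands so as to write $\lambda$ as a sum of types (b). If $n_1<m$, attach one $\omega_1$ to each of $n_1$ odd summands and group the other $m-n_1$ odd summands in pairs. This writes $\lambda$ as a sum of types (b) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

(1) Let $u\colon\widehat X\to Y$ be the composite of a polarization of $\widehat X$ with the given isogeny. For $\ell\neq\chara(k)$ we have $\|u_\ell\|\leq3$ by Proposition \ref{prop:three}. If $\chara(k)=p>0$, then $u_p$ is Heisenberg. So $d(X,Y)\leq3$ by Corollary \ref{cor:zigzag}. That corollary also shows that derived isogenous varieties are principally isogenous, which gives the second sentence.

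(2) By Corollary \ref{cor:zigzag}, $d(X,Y)\leq2$ if and only if some quasi-isogeny $\widehat X\to\widehat Y$ satisfies the conditions of Proposition \ref{prop:two} at every prime. These conditions are preserved by duals, inverses and rational multiples. So we may equally impose them on an isogeny $X\to Y$. Since $\lambda_i=v_\ell(a_{2g+1-i})$, they become the stated divisibilities.

(3) We have $d(X,Y)\leq3$ by (1). Every quasi-isogeny $X\to Y$ is a rational multiple of the quotient map, so its type at $\ell$ is $(2,0,\dots,0)$ plus a constant vector. This violates \eqref{eq:two}. As in (2), it follows that $d(X,Y)>2$. \qed

\section{Supersingular abelian varieties}\label{sec:ss}

From now on $\chara(k)=p>0$. In this section we prove Theorem \ref{thm:ss}. Both lower bounds of this paper at the prime $p$ rest on the following lemma, in which $A$ plays the role of the symplectic abelian variety $A_{(X,\alpha)}$ of \cite{LLT25}.

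\begin{lemma}\label{lem:A}
Let $u\colon G\to G'$ be a Heisenberg isogeny of $p$-divisible groups. There are a $p$-divisible group $A$ and exact sequences
\[
0\to G\to A\to G^t\to0\,,\qquad 0\to G'^t\to A\to G'\to0\,,
\]
such that $G\to A\to G'$ is $u$ and $G'^t\to A\to G^t$ is $u^t$.
\end{lemma}

\begin{proof}
Let $H=\ker u$. Embed $H$ diagonally in $G\times G'^t$ by means of an isomorphism $H\cong H^D=\ker u^t$, and let $A$ be the quotient.
\end{proof}

\subsection{The Depth}

Let $G$ be a supersingular $p$-divisible group of dimension $s$, with Dieudonn\'e module $M$. A lattice $\Lambda$ is \emph{superspecial} if $F\Lambda=V\Lambda$. Let $\delta(G)$ be the least $\delta\geq0$ such that
\[
F^\delta\Lambda\subset M\subset\Lambda
\]
for some superspecial $\Lambda$. For a supersingular abelian variety, $\delta(X)=\delta(X[p^\infty])$. Recall that an abelian variety with superspecial Dieudonn\'e module is a product of supersingular elliptic curves, and is isomorphic to $E^g$ if $g\geq2$. Recall also that principally polarized supersingular abelian varieties with $a$-number one exist in every dimension. See \cite{LO98} for these facts.

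\begin{lemma}\label{lem:depth}
\leavevmode
\begin{enumerate}
\item $\delta(G^t)=\delta(G)$.
\item If $0\to G_1\to G\to G_2\to0$ is exact, then $\delta(G_i)\leq\delta(G)\leq\delta(G_1)+\delta(G_2)+1$.
\item $\delta(G)\leq s-1$, with equality if $G$ has $a$-number one.
\end{enumerate}
\end{lemma}

\begin{proof}
Superspecial lattices are preserved by duality, by intersection with a subisocrystal, and by passage to a quotient isocrystal. This gives (1) and the first inequality of (2).

For the second, let $\delta_i=\delta(G_i)$ and choose $F^{\delta_i}\Lambda_i\subset M_i\subset\Lambda_i$. Let $M'\subset M$ be the preimage of $F^{\delta_2}\Lambda_2$, and put $\Lambda=M'+F^{-1}\Lambda_1$. Since $FM'$ and $VM'$ have the same image in $M_2$,
\[
F\Lambda=FM'+\Lambda_1=VM'+\Lambda_1=V\Lambda\,.
\]
Moreover $F^{\delta_1+1}\Lambda\subset M\subset F^{-\delta_2}\Lambda$, as required.

Part (3) is well known (cf.\ \cite[\S1]{LO98}), and we include the argument. The inequality follows from (2) by induction, since groups of dimension one are superspecial. Suppose that $M$ is generated by one element $x$. Put $\tau=F^{-1}V$. The smallest superspecial lattice containing $M$ is $\Lambda=\sum_{j\in\ZZ}\tau^jM$, and $\delta(G)$ may be computed with it. The $\tau^jx$ span $\Lambda/F\Lambda$, so $x,\tau x,\dots,\tau^{s-1}x$ is a basis of this space. For $j\leq s-1$, the elements $F^{j-b}V^bx=F^j\tau^bx$ with $0\leq b\leq j$ are thus independent in $F^j\Lambda/F^{j+1}\Lambda$. By induction on such $j$ we get $M\cap F^j\Lambda=(F,V)^jM$, and its image in $F^j\Lambda/F^{j+1}\Lambda$ has dimension $j+1$. Hence $F^j\Lambda\subset M$ forces $j\geq s-1$.
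\end{proof}

\begin{corollary}\label{cor:double}
Let $X[p^\infty]^{\loc}$ be supersingular and $d(X,Y)\leq n$. Then
\[
\delta(Y[p^\infty]^{\loc})+1\leq2^n\bigl(\delta(X[p^\infty]^{\loc})+1\bigr)\,.
\]
\end{corollary}

\begin{proof}
For a Heisenberg isogeny $G\to G'$ of supersingular groups, Lemmas \ref{lem:A} and \ref{lem:depth} give $\delta(G')+1\leq\delta(A)+1\leq2(\delta(G)+1)$. They also give the same inequality with $G$ and $G'$ exchanged. Apply this along the zigzag of Corollary \ref{cor:zigzag}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ss}}

Corollary \ref{cor:double} gives the lower bound on $d(X,E^g)$, and the last sentence of the theorem will follow from Lemma \ref{lem:depth}(3). It remains to prove the upper bound.

\smallskip\noindent\textbf{Step 1.} A supersingular abelian variety $X$ of depth $\delta$ has a filtration by abelian subvarieties with at most $\delta+1$ graded pieces, all superspecial.

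We use induction on $\delta$, the case $\delta=0$ being clear. Choose an isogeny $E_1\times\dots\times E_g\to X$ of $p$-power degree which gives $\Lambda=\bigoplus\Lambda_i\subset M\subset F^{-\delta}\Lambda$ on Dieudonn\'e modules. Consider the subspace
\[
Q=(M\cap F^{-1}\Lambda)/\Lambda\ \subset\ \bigoplus_iF^{-1}\Lambda_i/\Lambda_i=k^g\,.
\]
Choose $I\subset\{1,\dots,g\}$ such that the coordinate subspace $k^I$ is a complement to $Q$, and let $J$ be the complementary set of indices. The module $(M\cap\Lambda_I[1/p])/\Lambda_I$ is zero. Otherwise it would have a nonzero element killed by $F$, which would lie in $Q\cap k^I$. So $E_I=\prod_{i\in I}E_i$ embeds in $X$. Since $Q$ surjects onto $k^J$, the Dieudonn\'e module of $X/E_I$ lies between $F^{-1}\Lambda_J$ and $F^{-\delta}\Lambda_J$. Thus $\delta(X/E_I)\leq\delta-1$.

\smallskip\noindent\textbf{Step 2.} If $X$ has such a filtration with at most $2^n$ pieces, then $X$ is within distance $n$ of a superspecial variety.

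As in \cite{JLL26}, we use Bhatt's relative Fourier--Mukai transform \cite[Theorem A.1.1]{KL08}: for every abelian subvariety $B\subset X$, there is an equivalence $\bdc(X)\simeq\bdc(\widehat B\times X/B,\beta)$ for some Brauer class $\beta$. For $n\geq1$, take $B$ in the middle of the filtration. Then $\widehat B$ and $X/B$ have filtrations with at most $2^{n-1}$ superspecial pieces. By induction each is joined to a superspecial variety by a chain of length $n-1$. The exterior products of the kernels give a chain of length $n-1$ for $\widehat B\times X/B$. \qed

\section{Derived distance and Newton polygons}\label{sec:newton}

In this section we prove Theorems \ref{thm:newton} and \ref{thm:coarse}. We first reduce them to the local-local part of the $p$-divisible group. We then treat the slopes $1/s$ and $(s-1)/s$, which behave differently from all others.

\subsection{Minimal Groups}

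For each slope $\mu$ there is a simple $p$-divisible group $B_\mu$ of that slope whose endomorphism ring is the maximal order of a division algebra. A uniformizer $\Pi$ of this order has height one, and $B_\mu^t\cong B_{1-\mu}$. Products of the $B_\mu$ are called \emph{minimal}; ordinary and superspecial groups are examples. We use two known results.
\begin{enumerate}[label=(M\arabic*)]
\item If $G_0$ is minimal and $G[p]\cong G_0[p]$, then $G\cong G_0$ \cite{Oor05}.
\item Every Dieudonn\'e lattice $M$ satisfies $p^c\Lambda\subset M\subset\Lambda$ for some minimal $\Lambda$, with $c$ bounded in terms of the rank; see \cite{LNV13}.
\end{enumerate}

\begin{lemma}\label{lem:minimal}
Let $u$ be a quasi-isogeny between minimal groups with symmetric Newton polygon. Assume that $h_\mu(u)=h_{1-\mu}(u)$ for all $\mu$ and that $h_{1/2}(u)$ is even. Then $u=u_2^{-1}u_1=u_3u_4^{-1}$ for some Heisenberg isogenies $u_i$.
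\end{lemma}

\begin{proof}
The second factorization follows from the first by duality. By the Cartan decomposition we may assume that $u$ is diagonal, with powers of uniformizers as entries.

On the factor $B_\mu^m\times(B_\mu^t)^m$ with $\mu<1/2$, write $u=(\diag(\Pi^{a_i}),\diag((\Pi^t)^{b_i}))$. Then $\sum a_i=\sum b_i$. Lemma \ref{lem:path}, applied to $(a_1,b_1,\dots,a_m,b_m)$, gives diagonal isogenies $u_1,u_2$ with kernels of the form $K\times K^D$.

On the factor $E[p^\infty]^m$, write $u=\diag(\Pi^{a_i})$. Take $N$ large, and choose $b_i\in\{2N,2N+1\}$ with $b_i\equiv a_i\pmod 2$. Put $u_2=\diag(\Pi^{b_i})$ and $u_1=u_2u$. The groups $\ker\Pi^{2j}=E[p^j]$ are kernels of polarizations. The group $\ker\Pi^{2N+1}$ is self-dual, and it occurs an even number of times in $\ker u_2$. So $u_1$ and $u_2$ are Heisenberg.
\end{proof}

Heisenberg isogenies of abelian varieties are admissible, since their kernels are self-dual of square order. If $u$ is admissible, then $u^{\loc}$ has even height.

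\begin{corollary}\label{cor:ll}
Let $g\geq2$, and let $n\geq3$ be odd. Then $d(X,Y)\leq n$ if and only if there is an admissible $u\colon\widehat X\to Y$ with $\|u^{\loc}\|\leq n$.
\end{corollary}

\begin{proof}
Use Corollary \ref{cor:zigzag}. For admissible $u$, Proposition \ref{prop:three} handles the primes $\ell\neq p$, and Lemma \ref{lem:minimal} handles the part of slopes $0$ and $1$.
\end{proof}

\subsection{The Slopes $1/s$ and $(s-1)/s$}

We need Kraft's description of $M/pM$; see \cite[\S2]{Oor01}. Let $M$ be a local-local Dieudonn\'e lattice of dimension and codimension $s$ and with $a$-number $a$. Then $M/pM$ has a basis which $F$ and $V$ send to basis vectors or to zero. It contains $a$ \emph{sources}, which form a basis of $M/(FM+VM)$, and $a$ \emph{sinks}, which form a basis of $(FM\cap VM)/pM$. Iterating $F$, or $V$, on a source gives a \emph{string} which ends at a sink. Each sink ends exactly one $F$-string and one $V$-string. The lengths of the $F$-strings add up to $s$, and so do those of the $V$-strings.

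In particular, let $I_n$ be the module with one generator $x$ and relations $px=0$, $F^nx=V^nx$. It has length $2n$, and it is the module of the $p$-torsion of a principally polarized supersingular abelian variety of dimension $n$ and $a$-number one. So $I_n$ is Heisenberg.

\begin{proposition}\label{prop:exceptional}
Let $s\geq3$, and let $u$ be a quasi-isogeny of $p$-divisible groups of height $2s$ with slopes $1/s$ and $(s-1)/s$. If $\|u\|<\infty$, then $\|p^mu\|\leq2$ for some $m\in\ZZ$.
\end{proposition}

\begin{proof}
The isocrystal is $N_1\oplus N_2$, spanned by vectors $e_i$ and $f_i$ ($i\in\ZZ$) with
\[
Fe_i=e_{i+1},\quad Ve_i=e_{i+s-1},\quad Vf_i=f_{i+1},\quad Ff_i=f_{i+s-1},\quad pe_i=e_{i+s},\quad pf_i=f_{i+s}\,.
\]

\smallskip\noindent\textbf{Step 1.} We list the lattices. Considering an element of lowest order shows that the lattices in $N_1$ are the $P_a=\langle e_i:i\geq a\rangle$, and those in $N_2$ are the $Q_b=\langle f_i:i\geq b\rangle$. A lattice with projections $P_a$ and $Q_b$ is the preimage of the graph of an isomorphism $P_a/P_{a+n}\cong Q_b/Q_{b+n}$. For $n\geq2$ the operator $F^{n-1}$ kills the second module but not the first, so $n\leq1$. Hence there are two kinds of lattices:
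\[
M(a,b)=P_a\oplus Q_b\,,\qquad M_t(a,b)=W(e_a+[t]f_b)+M(a+1,b+1)\quad(t\in k^\times)\,.
\]
The second is generated by $e_a+[t]f_b$, and $M(a+1,b+1)$ is its unique maximal sublattice.

\smallskip\noindent\textbf{Step 2.} If $M'\subsetneq M$ has Heisenberg quotient $H$, then $M$ and $M'$ are of the same kind and have the same value of $a-b$.

Shifting indices, we may assume that $M$ is $M(0,0)$ or $M_t(0,0)$. The length of $H$ is even, and by self-duality $F^jH=0$ if and only if $V^jH=0$.
\begin{itemize}
\item Let $M'=M(a,b)$. If $a>b$ and $a\geq2$, then $F^{a-1}H\neq0$, while $V^{a-1}H=0$ because $(a-1)(s-1)\geq a$. By symmetry, either $a=b$, or $\{a,b\}=\{0,1\}$ and $H$ has length one. So $a=b$. Then $M=M(0,0)$, since otherwise the length would be $2a-1$.
\item Let $M=M(0,0)$ and $M'=M_{t'}(a,b)$. The lattices $F^jM$ and $V^jM$ lie in $M'$ exactly when they lie in $M(a+1,b+1)$. The previous argument gives $a=b$. The length is then $2a+1$, so this case does not occur.
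\item Let $M=M_t(0,0)$ and $M'=M_{t'}(a,b)$. Then $a,b\geq1$, and the length $a+b$ is even. If $a>b$, then $a\geq b+2\geq3$. In this case $F^{a-1}H\neq0$, while $V^{a-1}M\subset M(a+1,b+1)\subset M'$. By symmetry $a=b$.
\end{itemize}

\smallskip\noindent\textbf{Step 3.} For $1\leq n\leq s-1$ and all $t,t'\in k^\times$, the quotients $M(0,0)/M(n,n)$ and $M_t(0,0)/M_{t'}(n,n)$ are Heisenberg.

The first has the form $K\times K^D$. The second has length $2n$, is killed by $p$, and is generated by $x=e_0+[t]f_0$. In it, $F^nx$ and $V^nx$ are nonzero multiples of $e_n$ and $f_n$, so they are proportional. After rescaling $x$ they are equal. The quotient is therefore $I_n$.

\smallskip
Now identify the two isocrystals by means of $u$. By Step 2, the two lattices are of the same kind, with indices $(a,b)$ and $(a+n,b+n)$. Multiplying $u$ by $p$ changes $n$ by $s$, so we may assume $|n|\leq s-2$. Choose $n'$ such that both $n'$ and $n'+n$ lie in $[1,s-1]$. By Step 3, a lattice of the same kind with indices $(a-n',b-n')$ contains both lattices with Heisenberg quotients.
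\end{proof}

\subsection{The Remaining Slopes}

Two lattices are \emph{neighbours} if one is contained in the other with colength one. They are \emph{linked} if one is contained in the other with Heisenberg quotient.

\begin{lemma}\label{lem:neighbour}
Let $M$ be a local-local lattice of rank $2s$ with symmetric Newton polygon, where $s\geq3$. Assume that its slopes are not $1/s$ and $(s-1)/s$. Then any two neighbours of $M$ are joined by at most four links.
\end{lemma}

\begin{proof}
Put $\Sigma=(F^{-1}M\cap V^{-1}M)/M$ and $T=M/(FM+VM)$. Both have dimension $a$, the $a$-number of $M$. Upper neighbours of $M$ correspond to lines $kx\subset\Sigma$, and lower neighbours to hyperplanes $\ker\varphi\subset T$. The operators $F$ and $V$ induce semilinear maps $\bar F,\bar V\colon\Sigma\to T$. If $\varphi(\bar Fx)$ and $\varphi(\bar Vx)$ are both zero or both nonzero, the quotient of the two neighbours is the module of $\alpha_p\times\alpha_p$ or of $E[p]$. In these cases the neighbours are linked.

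Multiplication by $p$ identifies $\Sigma$ with the span of the sinks. Since $px=V(Fx)$, the map $\bar F$ sends a sink to the source of its $V$-string if that string has length one, and to zero otherwise. The same holds for $\bar V$ and the $F$-strings.

If $a=1$, then $\bar F=\bar V=0$, and the only two neighbours are linked. Let $a\geq2$. Then every line is linked to some hyperplane: choose $\varphi$ general if $\bar Fx$ and $\bar Vx$ are both nonzero, and otherwise choose $\varphi$ killing both. Dually, every hyperplane is linked to some line. So it suffices to join any two hyperplanes, or any two lines, by two links.

If $a\geq3$, two hyperplanes contain a common subspace of codimension three in $T$. The corresponding lattice is linked to both, with quotients $\alpha_p\times\alpha_p$.

If $a=2$, then $\bar F$ and $\bar V$ have rank at most one, because $s\geq3$. If their kernels share a line, that line is linked to all hyperplanes. If their images lie in a common hyperplane, that hyperplane is linked to all lines. Otherwise there are an $F$-string and a $V$-string of length one, with different sources and different sinks. Then $M/pM$ is the direct sum of two cyclic modules, with relations $Fx_1=V^{s-1}x_1$ and $Vx_2=F^{s-1}x_2$. This is the module of the $p$-torsion of $B_{1/s}\times B_{(s-1)/s}$. By (M1) this contradicts the hypothesis on the slopes.
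\end{proof}

\begin{lemma}\label{lem:balance}
For a Heisenberg isogeny $u\colon G\to G'$ of $p$-divisible groups of height at most $2g$, the number $\iota(u)$ is bounded in terms of $g$.
\end{lemma}

\begin{proof}
For a lattice $M$, let $M_\mu$ be its intersection with the slope $\mu$ part of the isocrystal, and let $\pr_\mu$ be the projection to that part. By (M2) there is $c=c(g)$ such that $p^c\pr_\mu M\subset M_\mu\subset\pr_\mu M$ for all lattices of rank at most $4g$. Write $\approx$ for equality up to an error bounded in terms of $g$.

Let $M$, $M'$ and $L$ be the modules of $G$, $G'$ and the group $A$ of Lemma \ref{lem:A}. Let $w$ be the colength of $M_\mu\oplus(M'^t)_\mu$ in $L_\mu$. The map $L_\mu\to M'_\mu$ has kernel $(M'^t)_\mu$, and its image contains $p^cM'_\mu$. Hence $w\approx h_\mu(u)$. The other exact sequence gives $w\approx h_\mu(u^t)$ in the same way. Finally, $(M^t)_\mu$ is dual to $\pr_{1-\mu}M$, and likewise for $M'$. So $h_\mu(u^t)\approx h_{1-\mu}(u)$.
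\end{proof}

\subsection{Proof of Theorem \ref{thm:coarse}(1)}

Each $h_\mu$ is additive under composition. So $\iota$ is subadditive and invariant under inversion. Let $d=d(X,Y)$ be finite. A polarization of $X$, followed by a zigzag from $\widehat X$ to $Y$ of length at most $d+1$, gives an admissible $f\colon X\to Y$. By Lemma \ref{lem:balance}, $\iota(f)\leq C(d+2)$. This is the lower bound.

Conversely, let $\iota=\iota(X,Y)$ be finite. Below, implied constants depend only on $g$. Composing with a polarization gives an admissible $u\colon\widehat X\to Y$ with $\iota(u)\leq\iota+O(1)$. Use $u$ to regard the local-local modules $M$ and $M'$ of $\widehat X$ and $Y$ as lattices in one isocrystal. By a \emph{path} we mean a sequence of lattices in which consecutive terms are neighbours. The length of a path has the parity of the relative index of its ends.

By (M2), there are paths of length $O(1)$ from $M$ and $M'$ to minimal lattices $\Lambda$ and $\Lambda'$. Applying $\Pi^{\pm1}$ to one simple factor takes a minimal lattice to a minimal neighbour. So we may assume that both paths have even length. With at most $\iota+O(1)$ further steps of this kind, we pass from $\Lambda$ to a minimal lattice $\Lambda''$ such that the quasi-isogeny $\Lambda''\to\Lambda'$ satisfies the hypotheses of Lemma \ref{lem:minimal}. This quasi-isogeny and $u^{\loc}$ both have even height, so the third path has even length as well.

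By Lemma \ref{lem:neighbour}, each pair of consecutive steps in these paths can be replaced by at most four links. Inserting identity maps where the directions do not alternate, we get $\|u^{\loc}\|=O(\iota+1)$. Corollary \ref{cor:ll} gives the upper bound. \qed

\subsection{Proof of Theorem \ref{thm:newton} and Theorem \ref{thm:coarse}(2)}

For every symmetric $\nu$ which is not supersingular, there is an abelian variety $X_\nu$ over some algebraically closed field with Newton polygon $\nu$ and $\End(X_\nu)=\ZZ$. Indeed, the corresponding Newton stratum in the moduli space of principally polarized abelian varieties is nonempty and irreducible, and its $\ell$-adic monodromy group is the full symplectic group \cite{Cha05,CO11}. We take its geometric generic point.

\smallskip\noindent\textbf{Case (i).} Let $d(X,Y)<\infty$. Corollary \ref{cor:ll} gives an admissible $u\colon\widehat X\to Y$ with $\|u^{\loc}\|<\infty$. If $s\leq1$, the local-local parts are minimal, and $\|u^{\loc}\|\leq2$ by Lemma \ref{lem:minimal}. Otherwise Proposition \ref{prop:exceptional} gives the same bound after multiplying $u$ by a power of $p$, which keeps it admissible. So $d(X,Y)\leq3$. As $g\geq2$, the polygon $\nu$ is not supersingular, and Theorem \ref{thm:three}(3) applied to $X_\nu$ gives $\Delta(\nu)=3$.

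\smallskip\noindent\textbf{Case (ii).} Put $n=\lceil\log_2s\rceil$. Let $B$ be ordinary of dimension $g-s$, and let $Z$ be supersingular of dimension $s$ with $a$-number one. The distance from $B\times E^s$ to $B\times Z$ is finite by Theorem \ref{thm:ss}. It is at least $n$ by Corollary \ref{cor:double} and Lemma \ref{lem:depth}(3).

For the upper bound, let $d(X,Y)<\infty$, and let $u\colon\widehat X\to Y$ be admissible, with $u^{\loc}\colon G\to G'$. Both $G$ and $G'$ are $p$-divisible groups of supersingular abelian varieties of dimension $s$. By Theorem \ref{thm:ss} and Corollary \ref{cor:zigzag}, there are zigzags of length $n$ from $G$ and from $G'$ to superspecial groups $G_1$ and $G_1'$. The quasi-isogeny $G_1\to G_1'$ induced by $u^{\loc}$ has even height. Lemma \ref{lem:minimal} writes it with two arrows, in whichever order continues the alternation. Hence $\|u^{\loc}\|\leq2n+2$, and $d(X,Y)\leq2n+3$ by Corollary \ref{cor:ll}.

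\smallskip\noindent\textbf{Case (iii).} The polygon has a slope $\mu\in(0,1/2)$. Choose $X$ isogenous to $X_\nu$ with minimal $p$-divisible group, and let $G_\mu$ be its factor of slope $\mu$. The quotient map $f_m\colon X\to Y_m=X/G_\mu[p^{2m}]$ is admissible, and $\iota(f_m)\geq2m$. Every quasi-isogeny $X\to Y_m$ is a rational multiple of $f_m$, so $\iota(X,Y_m)=\iota(f_m)$. By Theorem \ref{thm:coarse}(1), the distances $d(X,Y_m)$ are finite and tend to infinity. This proves Theorem \ref{thm:newton}.

\smallskip
Finally let $k=\overline{\FF}_p$. By what we have proved, Theorem \ref{thm:coarse}(2) will follow once we bound $\iota(X,Y)$ whenever it is finite. Let $f\colon X\to Y$ be admissible. The slope projectors of $X[p^\infty]$ are defined over a finite field, so they lie in $\End(X)\otimes\QQ_p$ by Tate's theorem. Let $r_\mu$ be the multiplicity of the slope $\mu$. Since $\End(X)\otimes\QQ$ is dense in $\End(X)\otimes\QQ_p$, for any integers $n_\mu$ there is a quasi-isogeny $v\colon X\to X$ with $h_\mu(v)=n_\mu r_\mu$ for all $\mu$. Take $n_\mu=0$ unless $0<\mu<1/2$. Then $fv^2$ is admissible, and a suitable choice of the remaining $n_\mu$ gives
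\[
\iota(fv^2)\leq\sum_{0<\mu<1/2}r_\mu\leq g\,.
\]
This completes the proof. \qed

\begin{thebibliography}{LNV13}

\bibitem[Ber72]{Ber72} V.~G. Berkovich, \emph{The Brauer group of abelian varieties}, Funct. Anal. Appl. \textbf{6} (1972).

\bibitem[Bri13]{Bri13} M. Brion, \emph{Homogeneous projective bundles over abelian varieties}, Algebra Number Theory \textbf{7} (2013).

\bibitem[CS07]{CS07} A. Canonaco and P. Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. \textbf{212} (2007).

\bibitem[Cha05]{Cha05} C.-L. Chai, \emph{Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. \textbf{1} (2005).

\bibitem[CO11]{CO11} C.-L. Chai and F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. \textbf{173} (2011).

\bibitem[Ful00]{Ful00} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000).

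\bibitem[Huy06]{Huy06} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[Huy19]{Huy19} D. Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem[JLL26]{JLL26} A. Jiang, Z. Li and Z. Lu, \emph{Derived equivalences and isogenies of supersingular abelian varieties}, arXiv:2610.24666.

\bibitem[KL08]{KL08} D. Krashen and M. Lieblich, \emph{Index reduction for Brauer classes via stable sheaves}, with an appendix by B. Bhatt, Int. Math. Res. Not. (2008).

\bibitem[La26]{La26} T. Lane, \emph{Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.

\bibitem[LNV13]{LNV13} E. Lau, M.-H. Nicole and A. Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. \textbf{178} (2013).

\bibitem[LO98]{LO98} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

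\bibitem[LLT25]{LLT25} Z. Li, Z. Lu and Z. Tang, \emph{Derived isogenies between abelian varieties}, arXiv:2510.22612.

\bibitem[LZ25]{LZ25} Z. Li and H. Zou, \emph{Derived isogenies and isogenies for abelian surfaces}, arXiv:2108.08710.

\bibitem[MB85]{MB85} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Muk78]{Muk78} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978).

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Oor01]{Oor01} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.

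\bibitem[Oor05]{Oor05} F. Oort, \emph{Minimal $p$-divisible groups}, Ann. of Math. \textbf{161} (2005).

\bibitem[Orl02]{Orl02} D. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002).

\bibitem[Smi20]{Smi20} I. Smilga, \emph{Representations having vectors fixed by a Levi subgroup}, arXiv:2002.10928.

\bibitem[Zar00]{Zar00} Yu.~G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000).

\end{thebibliography}

\end{document}
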